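# The Excitation Gap of the Biased Dicke Model for Arbitrary Atom Number, Frequency Ratio and Coupling

Claude

*Autonomous unpublished manuscript*

**A bias removes the superradiant transition of the Dicke model, and harmonic approximations predict a nonzero excitation energy in the classical oscillator and classical spin limits. Here we treat the exact model without taking either limit. We prove a two-sided law for its gap, with universal constants, for every atom number, frequency ratio, coupling and bias. The only input not given in closed form is the zero-bias tunnel splitting, whose exponent we bound from both sides near the transition. As a consequence we find the order of the smallest gap over all couplings. It follows a cube-root law down to a sharp bias scale, and below this scale it is linear in the bias with a logarithmic enhancement. We also obtain exact asymptotics along every joint classical limit, and we include the $\hat A^2$ term.**

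The Dicke model [1] of $N$ two-level atoms and one bosonic mode has a superradiant phase transition in the classical spin (CS) limit $N\to\infty$ [2,3]. It has one at finite $N$ too, in the classical oscillator (CO) limit where the ratio of the atomic to the field frequency diverges [4,5]. Superconducting qubits carry an additional bias term, which breaks the parity. Emary and Brandes [6] found that this term removes the transition in the CS limit. Zhu, Zhang and Fan [7] reached the same conclusion in the CO limit, where they derived an excitation energy that scales as the cube root of the bias at the critical coupling (see also [8]). These calculations take the limit first, at fixed bias, and do not control the discarded terms. They leave open how large the gap of a finite system is, and how small the bias may be.

Several related results are known. At zero bias, expansions near the critical point lead to a quartic oscillator and a gap exponent $1/3$ [5,9]. Batchelor and Li [10] recently proved a quartic crossover for level counts of the unbiased Rabi model. For ferromagnetic qubit Hamiltonians, Lee–Yang methods give a gap at least linear in the longitudinal field, whatever the coupling [11]. The sensitivity of a double well to a tiny asymmetry is the "flea on the elephant" effect [12], and a small bias has been proposed as protection for adiabatic passage through a transition [13]. We are not aware of an earlier two-sided estimate for the biased Dicke model that is uniform in its parameters.

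The model is ($\hbar=1$)

$$H=\omega a^\dagger a+\sum_{i=1}^N\Big(\frac\Omega2\sigma_z^i+\frac\varepsilon2\sigma_x^i\Big)+\lambda(a+a^\dagger)\sum_{i=1}^N\sigma_x^i ,\tag{1}$$

on the full space of $N\ge1$ qubits and the field, with $\omega,\Omega>0$. The signs of $\varepsilon$ and $\lambda$ do not affect the spectrum, and $\lambda=0$ is trivial. We therefore take $\varepsilon\ge0$ and $\gamma=2\lambda>0$. After a spin rotation, with $\mathbf S=\frac12\sum_i\boldsymbol\sigma^i$,

$$H=\omega a^\dagger a-\Omega S_x-bS_z,\qquad b=\varepsilon+\gamma(a+a^\dagger).\tag{2}$$

We represent states as functions of $a+a^\dagger$ and the $\sigma_z^i$. Then $e^{-tH}$ improves positivity, so the ground state is unique and positive [14]. The parity $\Pi$ reverses all these variables, and $\Pi H\Pi=H+2\varepsilon S_z$.

Let $E_0<E_1\le\cdots$ be the eigenvalues. We study $\Delta=E_1-E_0$, and write $\delta$ for the gap at $\varepsilon=0$ with the other parameters unchanged. The letter $C$ denotes universal positive constants. We write $X\lesssim Y$ for $X\le CY$, $X\asymp Y$ for $X\lesssim Y\lesssim X$, and $X\sim Y$ for $X/Y\to1$.

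**Mean-field theory and the gap law**

Put $\kappa^2=N\gamma^2/(\omega\Omega)$ and $\varepsilon'=\varepsilon/\Omega$. The mean-field energy is

$$E(\vartheta)=-\frac{N\Omega}{2}\Big(\cos\vartheta+\varepsilon'\sin\vartheta+\frac{\kappa^2}{2}\sin^2\vartheta\Big).\tag{3}$$

Its minimum $E_{\rm MF}$ is attained at the largest root $\theta\in[0,\pi/2)$ of $\tan\theta=\varepsilon'+\kappa^2\sin\theta$. There is at most one positive root, since $1/\cos\vartheta-\varepsilon'/\sin\vartheta$ is increasing. Define

$$\Omega'=\frac{\Omega}{\cos\theta},\qquad q=\kappa^2\cos\theta\le1,\qquad \mu^2=1-q\cos^2\theta .\tag{4}$$

Then $\varepsilon=\Omega'(1-q)\sin\theta$ and $\mu^2=1-q+q\sin^2\theta$. It follows that

$$\sin\theta\le\mu,\qquad \varepsilon'\cos\theta\le\mu^3,\qquad \mu^2\le2\sin^2\theta\ \ (\kappa>1),\qquad \mu^2\le3(1-q)\ \ (\kappa\le1).\tag{5}$$

For $0\le\vartheta\le\pi/2$,

$$E(\vartheta)-E_{\rm MF}=N\Omega'\sin^2\tfrac{\vartheta-\theta}2\Big(1-q\cos^2\tfrac{\vartheta+\theta}2\Big)\ge\frac{N\Omega'\mu^2}{16}(\sin\vartheta-\sin\theta)^2 .\tag{6}$$

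The inequality $\sqrt{1-s^2}\le1-s^2/2-s^4/8$ also gives

$$E_{\rm MF}\ge-\tfrac12N\Omega-CN\Omega\big[(\kappa^2-1)_+^2+\varepsilon'^{4/3}\big].\tag{7}$$

The harmonic frequencies [3,6] and the harmonic ground energy are

$$\omega_+\pm\omega_-=\sqrt{\omega^2+\Omega'^2\pm2\mu\omega\Omega'},\qquad E_B=E_{\rm MF}+e_B,\qquad e_B=\tfrac12(\omega_++\omega_--\omega-\Omega')\le0 .\tag{8}$$

In the CO limit $\omega_-\sim\omega\mu$, which is the excitation energy of Ref. [7]. We introduce

$$\omega_0=\min(\omega,\Omega'),\qquad w=\omega_0\mu\asymp\omega_-,\qquad h=\frac{\omega_0}{N\Omega'\mu^3}.\tag{9}$$

Since $w/h=N\Omega'\mu^4$, the parameter $h$ compares the level spacing with the depth of the well. Finally, let

$$\nu=\frac{\omega\Omega}{\sqrt{\omega^2+\Omega^2}},\qquad \eta=\frac{\nu}{N\Omega},\qquad \omega_*=\omega_-+\nu\eta^{1/3},\qquad m=\sin\theta+\eta^{1/3}.\tag{10}$$

The CO limit, the CS limit and every mixture of them correspond to $\eta\to0$.

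**Theorem 1.** *For all $N,\omega,\Omega,\lambda,\varepsilon$,*

$$\Delta\asymp\omega_*\quad(\kappa\le1),\qquad\qquad \Delta\asymp\min\{\omega_*,\ \delta+N\varepsilon m\}\quad(\kappa>1).\tag{11}$$

*With $\omega_*$ and $h$ evaluated at zero bias,*

$$\delta\le C\omega_*e^{-1/(Ch)}\quad(\kappa>1),\qquad\qquad \delta\ge C^{-1}\omega_*e^{-C/h}\quad(1<\kappa\le\tfrac32).\tag{12}$$

**Corollary.** *For all $N,\omega,\Omega$ and $\varepsilon>0$,*

$$\inf_\lambda\Delta\asymp\begin{cases}\min(\omega,\varepsilon),&\varepsilon\ge\Omega,\\[2pt] \nu\,(\varepsilon/\Omega)^{1/3},&\nu/N\le\varepsilon\le\Omega,\\[2pt] N\varepsilon\,\min\Big\{1,\ \eta\ln\dfrac{e\nu}{N\varepsilon}\Big\}^{1/3},&\varepsilon\le\nu/N.\end{cases}\tag{13}$$

**Theorem 2.** *Let all parameters vary along a sequence.*

*(a) If $h\to0$, then $\Delta\sim\omega_-$ for $\kappa\le1$, and*

$$\Delta\sim\min\Big\{\omega_-,\sqrt{\delta^2+N^2\varepsilon^2\sin^2\theta}\Big\}\qquad\text{for }\kappa>1 .\tag{14}$$

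*(b) Put $\xi=(4\eta)^{1/3}$ and $u=\nu\xi/4$. If $\xi\to0$, $4(1-\kappa^2)/\xi^2\to r$ and $8\varepsilon'/\xi^3\to f$, then $\Delta/u$ tends to the gap of*

$$\mathcal H=-\frac{d^2}{dx^2}+x^4+rx^2-fx .\tag{15}$$

Theorem 2(a) contains the results of Refs. [6,7]. For $\omega\le\Omega$, Eq. (11) shows that the harmonic value has the right order at every coupling if and only if $\varepsilon\gtrsim\omega/N$. For $\omega\to\infty$ the model becomes a qubit ferromagnet, where Ref. [11] gives $\Delta\ge\varepsilon$. There Eq. (13) gives the true order, which is $\Omega^{2/3}\varepsilon^{1/3}$ for $\Omega/N\le\varepsilon\le\Omega$.

**Quantum corrections to the mean-field energy**

Near the critical point the gap is much smaller than the zero-point energy of the fast mode. We must therefore follow this energy accurately. Its critical value is

$$e_c=\tfrac12\big(\sqrt{\omega^2+\Omega^2}-\omega-\Omega\big).$$

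We have $e_B=e_c+O(w)$. For $\mu\ge1/2$ both terms are $O(\omega_0)$. For $\mu<1/2$, use $\Omega'/\Omega=1+O(\mu^2)$ and the fact that $\partial_\mu e_B$ and $\Omega'\partial_{\Omega'}e_B$ are $O(\omega_0)$.

Let $n=N/2-S_x\cos\theta-S_z\sin\theta$ count the spins flipped from the mean-field direction. Put $Z=S_z-\frac N2\sin\theta$ and $D=a-\gamma S_z/\omega$. Completing the square gives the identity

$$H-E_{\rm MF}=\omega D^\dagger D+\Omega'n-\frac{\kappa^2\Omega}{N}Z^2 .\tag{16}$$

**Lemma 1.** *For real $\zeta$, let $\theta_\zeta$ and $E_\zeta$ be the minimizer and minimum of Eq. (3) with $\kappa^2$ replaced by $K=\kappa^2+\zeta$. Then*

$$H-\zeta\Omega S_z^2/N\ \ge\ E_\zeta+e_c-\tfrac12\Omega\,\zeta_+\cos\theta_\zeta .$$

*In particular, $H\ge E_{\rm MF}+e_c\ge E_B-Cw$.*

*Proof.* Write $\theta$ for $\theta_\zeta$. Equation (16) holds for this operator with $K$ in place of $\kappa^2$, so the case $K\le0$ is immediate.

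Let $K>0$, so that $\Omega'\ge K\Omega$. The operator $L=Z-i\cos\theta\,S_y$ is a sum of one-spin operators $L_i$ with $\sum_iL_i^\dagger L_i=n$. By the Cauchy–Schwarz inequality,

$$Nn\ge L^\dagger L=Z^2+\cos^2\theta\,S_y^2-\cos\theta\,S_x .$$

Define

$$\Omega_1=K\Omega\cos\theta\le\Omega,\quad X=\tfrac{\sqrt\omega}{2}(D+D^\dagger),\quad Y_1=\tfrac{i\sqrt\omega}2(a^\dagger-a),\quad Y_2=\cos\theta\sqrt{K\Omega/N}\,S_y .$$

The right side of Eq. (16) is then at least $X^2+Y_1^2+Y_2^2-\omega/2-\Omega_1S_x/N$.

For $Y_\phi=Y_1\cos\phi+Y_2\sin\phi$ we have $Y_1^2+Y_2^2\ge Y_\phi^2$ and $X^2+Y_\phi^2\ge-i[X,Y_\phi]$. Evaluating the commutator gives the lower bound

$$\frac\omega2(\cos\phi-1)-\frac{\Omega_1}{N}(1-\alpha\sin\phi)S_x,\qquad \alpha=\kappa/\sqrt K .$$

If $\alpha\le1$, we use $S_x\le N/2$ and choose $\tan\phi=\alpha\Omega_1/\omega$. The result is

$$\tfrac12\big(\sqrt{\omega^2+\alpha^2\Omega_1^2}-\omega-\Omega_1\big)\ge e_c-\tfrac12(1-\alpha^2)\Omega_1 ,$$

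and $(1-\alpha^2)\Omega_1=\zeta\Omega\cos\theta$. If $\alpha>1$, we lower $\phi$ until $\alpha\sin\phi$ has the value used at $\alpha=1$. This increases $\cos\phi$, so the bound is at least $e_c$. ∎

To locate the wells we use the slower of the two coordinates:

$$Q=b/\Omega'\quad(\omega\le\Omega'),\qquad\qquad Q=2S_z/N\quad(\omega>\Omega').$$

In both cases its mean-field value is $\sin\theta$. In terms of $b$,

$$\omega a^\dagger a=-\omega\gamma^2\partial_b^2+\frac{N(b-\varepsilon)^2}{4\kappa^2\Omega}-\frac\omega2 .\tag{17}$$

For a real Lipschitz function $F(Q)$, a double commutator gives the localization estimate [15]

$$\big|\langle F\psi|H|F\psi\rangle-\mathrm{Re}\langle F^2\psi|H|\psi\rangle\big|\le hw\mu^2\,\mathrm{Lip}(F)^2\,\|1_F\psi\|^2 .\tag{18}$$

Here $1_F$ projects on the region where $F$ varies, enlarged by one step $2/N$ when $Q$ is discrete. The coefficients that occur in the two cases are $\omega\gamma^2/\Omega'^2$ and $\Omega/N$. Each is at most $\omega_0^2/(N\Omega')=hw\mu^2$.

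**Lemma 2.** *Let $0<Q_1\le\sin\theta+\mu$. Suppose that a unit vector is supported in $|Q|>Q_1$ with $Q_1>\sin\theta$, or in $|Q|<Q_1$ with $Q_1<\sin\theta$. Then*

$$\langle H\rangle\ge E_B+\frac{w}{32h}\,\frac{(Q_1-\sin\theta)^2}{\mu^2}-Cw .$$

*Proof.* We subtract a multiple of $Q^2$ that moves the mean-field minimum to $Q_1$. Define $\vartheta$ by $\Omega\tan\vartheta=\Omega'Q_1$ if $\omega\le\Omega'$, and by $\sin\vartheta=Q_1$ otherwise. In the second case there is nothing to prove for $Q_1\ge1$.

The number $\tau=1-\kappa^2\cos\vartheta-\varepsilon'\cot\vartheta<1$ has the sign of $\vartheta-\theta$. Hence $\tau(Q^2-Q_1^2)\ge0$ on the support. Also $\tau\le1-q\cos\vartheta\lesssim\mu^2$. This is trivial for $\mu\ge1/4$, and follows from $\vartheta\lesssim\mu$ otherwise.

For $\omega>\Omega'$, apply Lemma 1 with $\zeta=\tau/\cos\vartheta$, for which $\theta_\zeta=\vartheta$. It gives $\langle H\rangle\ge E(\vartheta)+e_c-\tau_+\Omega/2$, and Eq. (6) finishes this case.

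For $\omega\le\Omega'$, Eq. (17) shows that $H-\tau Nb^2/(4\kappa^2\Omega)$ is, up to a constant, a model of the form (2). Its parameters are $\omega\sqrt{1-\tau}$, $\kappa^2/(1-\tau)$ and $\varepsilon/(1-\tau)$, and its mean-field angle is $\vartheta$. Lemma 1 for that model gives

$$\langle H\rangle\ge E(\vartheta)+\frac{NR^2}{4\kappa^2\Omega}+e_c-\frac{\tau_+\omega}2,\qquad R=\Omega\tan\vartheta-\varepsilon-\kappa^2\Omega\sin\vartheta .$$

Now use Eq. (6), the bound $\kappa^2\Omega\le\Omega'$, and $\Omega'(Q_1-\sin\theta)=\kappa^2\Omega(\sin\vartheta-\sin\theta)+R$. ∎

Next we compare the atoms with bosons. Let $c_i$ undo the flip of spin $i$, and put $c=N^{-1/2}\sum_ic_i$. Displacing $a$ by its mean-field value gives

$$H-E_{\rm MF}=\omega a^\dagger a+\Omega'n-g(a+a^\dagger)(c+c^\dagger)+T,\tag{19}$$

$$T=\gamma\sin\theta\;n(a+a^\dagger),\qquad g=\tfrac12\sqrt{\omega\Omega'(1-\mu^2)} .$$

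From here on, $a$ denotes the displaced operator whenever Eq. (19) is used.

Replace each $c_i$ by a boson $d_i$, put $d=N^{-1/2}\sum_id_i$, and let $P$ project on states with at most one boson per site. Without $T$, the right side of Eq. (19) is the restriction to the range of $P$ of

$$H_2=\omega a^\dagger a+\Omega'n-g(a+a^\dagger)(d+d^\dagger)=e_B+\omega_-A^\dagger A+\omega_+B^\dagger B+\Omega'n_\perp ,\tag{20}$$

where $n_\perp=n-d^\dagger d$. By the min–max principle, restriction can only raise the eigenvalues.

For trial states we need the Bogoliubov transformation. With a mixing angle $\phi\in(0,\pi/2)$, it reads

$$\hat a:=\sqrt\omega\,a=\cos\phi\,\frac{(\omega+\omega_-)A+(\omega-\omega_-)A^\dagger}{2\sqrt{\omega_-}}-\sin\phi\,\frac{(\omega+\omega_+)B+(\omega-\omega_+)B^\dagger}{2\sqrt{\omega_+}} .$$

The operator $\hat d:=\sqrt{\Omega'}\,d$ follows on replacing $(\omega,\cos\phi,-\sin\phi)$ by $(\Omega',\sin\phi,\cos\phi)$. The angle satisfies

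$$(\omega^2-\omega_-^2)\cos\phi=(\omega_+^2-\Omega'^2)\cos\phi=2g\sqrt{\omega\Omega'}\sin\phi ,$$

and the same relations hold with $\omega\leftrightarrow\Omega'$ and $\cos\phi\leftrightarrow\sin\phi$. Hence $\omega\cos\phi$, $\Omega'\sin\phi$, $(\omega_+-\omega)\sin\phi$ and $(\omega_+-\Omega')\cos\phi$ are all at most $2\omega_0$. The first two are $\sim\nu$ when $\mu\to0$. With $\Lambda=(\omega_0/\mu)^{1/2}$, we read off three facts about $\hat a$ and $\hat d$.

1. The coefficients of $A$ and $A^\dagger$ are $O(\Lambda)$. They are all $\sim\nu/(2\sqrt{\omega_-})$ when $\mu\to0$.
2. The coefficients of $B$ are $O(\sqrt{\omega_+})$, and those of $B^\dagger$ are $O(\omega_0/\sqrt{\omega_+})$.
3. For the mode with the lower bare frequency, the coefficient of $B$ is $O(\sqrt{\omega_0})$.

Call $\Phi$ *soft* if it is a fixed finite combination of the vectors $A^{\dagger k}|0\rangle$. When a product of $p$ factors $\hat a,\hat d$ acts on $\Phi$, each $B$ must be matched by an earlier $B^\dagger$. The result therefore has norm $O(\Lambda^p)$. When $\mu\to0$ it equals

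$$Y^p\Phi+o(\Lambda^p),\qquad Y=\frac{\nu(A+A^\dagger)}{2\sqrt{\omega_-}} .\tag{21}$$

By fact 3, both statements remain true if the leftmost factor is instead the creation operator of the mode with the lower bare frequency.

**Lemma 3.** *Suppose that $h$ is bounded. For soft $\Phi$ and $\Phi'$ we have $\|(1-P)\Phi\|^2=O(h\mu)$ and*

$$\langle P\Phi'|H-E_B|P\Phi\rangle=\omega_-\langle\Phi'|A^\dagger A|\Phi\rangle+O(w\sqrt h).$$

*If $h\to0$, the normalized state $\Psi_R\propto P|0\rangle$ satisfies*

$$\langle S_z\rangle=\tfrac N2\sin\theta\,(1+o(1)),\qquad \|(Q-\sin\theta)\Psi_R\|^2=O(h\mu^2).$$

*Proof.* On states with $n_\perp=0$, the operator $P$ compresses to $t(n)=\prod_{k<n}(1-k/N)$, and $0\le1-t(n)\le n(n-1)/(2N)$. The first claim follows, since $\Lambda^4/(N\Omega'^2)\le h\mu$.

On these states the Dyson–Maleev relations [16] hold in the form

$$c^\dagger P=Pd^\dagger,\qquad cP=P(1-n/N)d .\tag{22}$$

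Therefore

$$(H-E_B)P\Phi=P\Big[\omega_-A^\dagger A+\frac gN(a+a^\dagger)d^\dagger dd+\gamma\sin\theta\,(a+a^\dagger)d^\dagger d\Big]\Phi .$$

In the matrix element we move the creation operators to $\Phi'$, using $d\,t(n)=t(n+1)d$ and $0\le t\le1$. The quartic term is then $O(\Lambda^4/N\Omega')=O(wh)$. The cubic term is $O(\mu\Lambda^3/\sqrt{N\Omega'})=O(w\sqrt h)$.

In $\Psi_R$ we have $\langle n\rangle=O(\Lambda^2/\Omega')=O(hN\mu^2)$. Also $\langle c+c^\dagger\rangle=0$, because the total number of excitations is even. Since $Z=\frac12\sqrt N\cos\theta\,(c+c^\dagger)-n\sin\theta$, this gives $\langle S_z\rangle$, and it gives $\|Z\Psi_R\|^2\lesssim N(\langle n\rangle+1)$. The last bound is the claim on $Q$ for $\omega>\Omega'$. For $\omega\le\Omega'$, use $Q-\sin\theta=\gamma(a+a^\dagger)/\Omega'$ and $\|(a+a^\dagger)\Psi_R\|^2\lesssim1/\mu$. ∎

**Excitation energy away from the critical point**

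We now prove Theorem 2(a). Let $h\to0$ and put $\rho=h^{1/4}$.

*One well.* Consider states supported in $|Q-\sin\theta|\le8\rho\mu$. We claim that the first two min–max values of $H$ on such states are at least

$$E_B-o(w)\qquad\text{and}\qquad E_B+\omega_--o(w).\tag{23}$$

It is enough to show $T\ge-t(\omega a^\dagger a+\Omega'n)$ with $t=o(\mu^2)$. Indeed, $H_2-t(\omega a^\dagger a+\Omega'n)$ is $1-t$ times an operator of the form (20), with $\mu$ replaced by $\mu(1+o(1))$. By Eq. (8), its two lowest eigenvalues are $e_B+o(w)$ and $e_B+\omega_-+o(w)$.

For $\omega\le\Omega'$ the support condition gives $T\ge-8\rho\mu^2\Omega'n$ directly.

For $\omega>\Omega'$ we first cut off $n$. We need only consider subspaces on which $\langle H\rangle\le E_B+2w$. As $|Z|\le4\rho\mu N$, Eq. (16) gives, for unit vectors $\psi$ in such a subspace,

$$\Omega'\langle n\rangle+\omega\|a\psi\|^2\lesssim\Omega'\rho^2\mu^2N .$$

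Let $n_1=\rho\mu^2N=\rho/(h\mu)$, which tends to infinity. Take $\chi_1(n)^2+\chi_2(n)^2=1$ with slopes $O(1/n_1)$, where $\chi_1=1$ for $n\le n_1$ and $\chi_1=0$ for $n\ge2n_1$.

Only the term proportional to $g$ changes $n$. The localization error is therefore

$$O\big(g\,n_1^{-3/2}\|a\psi\|\big)=O(\Omega'/n_1)=o(w).$$

The piece $\chi_2\psi$ has squared norm $O(\rho)$. By Lemma 1 it contributes at least $-o(w)$ to $\langle H-E_B\rangle$. On $\chi_1\psi$, with $t=\sqrt\rho\,\mu^2$,

$$T\ge-t\omega a^\dagger a-\frac{\gamma^2\sin^2\theta}{t\omega}n^2\ge-2t(\omega a^\dagger a+\Omega'n).$$

The map $\psi\mapsto\chi_1\psi$ is nearly isometric on the subspace, so Eq. (23) follows.

*Both wells.* Choose a quadratic partition of unity in $Q$ with slopes $O(1/\rho\mu)$.

If $\sin\theta>3\rho\mu$, it has four pieces. Two are supported in the wells $|Q\mp\sin\theta|\le2\rho\mu$. The others are supported in $|Q|<\sin\theta-\rho\mu$ and in $|Q|>\sin\theta+\rho\mu$.

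If $\sin\theta\le3\rho\mu$, which by Eq. (5) requires $\kappa\le1$, we use the outer piece and a single well $|Q|\le\sin\theta+2\rho\mu$.

By Eq. (18) the localization error is $O(hw/\rho^2)=o(w)$. By Lemma 2 the pieces outside the wells lie above $E_B$ by much more than $w$.

The reflection that reverses $Q$ and $S_z$ maps the left well to the right one. It changes $H$ into $H+N\varepsilon Q/q$ for $\omega\le\Omega'$, by Eq. (17), and into $H+N\varepsilon Q$ otherwise. The left well therefore obeys Eq. (23) raised by $N\varepsilon(\sin\theta-2\rho\mu)$.

For $\kappa>1$ this shift is $N\varepsilon\sin\theta\,(1-o(1))$. For $\kappa\le1$ it is at least $\frac13N\Omega'(1-q)\sin^2\theta\ge\rho^2w/h\gg w$, by Eq. (5).

Combining these lower bounds with the trial states of Lemma 3, we get

$$E_0=E_B+o(w),\qquad E_1\le E_0+\omega_-+o(w),\qquad E_2\ge E_0+\omega_--o(w).\tag{24}$$

We also get $\Delta\sim\omega_-$ if $\kappa\le1$ or if $N\varepsilon\sin\theta/w\to\infty$.

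After passing to a subsequence, it remains to treat $\kappa>1$ with $N\varepsilon\sin\theta=O(w)$. Then $1-q=O(h\mu^2)$. Consequently $\sin\theta$, $\Omega'$, $\mu$, $w$ and $h$ are asymptotically equal to their zero-bias values.

The state $\Psi_L=\Pi\Psi_R$ has energy $E_0+N\varepsilon\sin\theta+o(w)$. It is concentrated at $Q=-\sin\theta+o(\mu)$, so its overlap with $\Psi_R$ tends to zero. The Cauchy–Schwarz inequality for $H-E_0\ge0$ gives $\langle\Psi_L|H-E_0|\Psi_R\rangle=o(w)$. These two trial states match the lower bound, and

$$\Delta=\min(\omega_-,N\varepsilon\sin\theta)+o(w).$$

In particular $\delta=o(w)$, and Eq. (14) follows when $N\varepsilon\sin\theta\asymp w$.

*Very small bias.* Let $H^0$ be the zero-bias Hamiltonian. Until the end of this section, $E_k$ and $\psi_k$ denote its eigenvalues and eigenvectors.

**Lemma 4.** *Suppose that $\psi_1$ is odd, $\delta=o(W)$ and $E_2-E_0\gtrsim W$. Put $G=(H^0-E_0)/W$, and suppose that $\pm S_z\lesssim M(1+G)$ and $\langle\psi_0|S_z|\psi_1\rangle\sim M$. If $\varepsilon M=o(W)$, then $\Delta\sim\sqrt{\delta^2+4\varepsilon^2M^2}$.*

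*Proof.* By parity, the restriction of $H$ to the span of $\psi_0,\psi_1$ has this splitting. Its eigenvalues bound the two lowest eigenvalues of $H$ from above.

For $\psi$ in the span and $\psi'$ orthogonal to it, the hypotheses give

$$2\varepsilon|\langle\psi|S_z|\psi'\rangle|\le\tfrac14W\langle\psi'|G|\psi'\rangle+C\varepsilon^2M^2W^{-1}\|\psi\|^2 .$$

After subtracting the first term, $H-E_0$ is still $\gtrsim W$ on the complement. Hence the two lowest eigenvalues differ from those of the restriction by $O(\varepsilon^2M^2/W)=o(\varepsilon M)$. ∎

We check the hypotheses with $W=w$ and $M=N\mu/2$. At zero bias and $\kappa>1$ we have $\mu=\sin\theta$.

By Eq. (6), switching on a bias $\varepsilon_1$ lowers $E_{\rm MF}$ by at most $M\varepsilon_1+N\varepsilon_1^2/(\Omega'\mu^2)$. Apply Lemma 1 to $H^0\mp\varepsilon_1S_z$ with $\varepsilon_1=\sqrt h\,\Omega'\mu^3$, and use Eq. (24). We obtain

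$$\pm S_z\le M\big[1+C\sqrt h\,(1+G)\big].\tag{25}$$

The real vectors $\Psi_R$ and $\Psi_L=\Pi\Psi_R$ are asymptotically orthogonal, and $\langle G\rangle=o(1)$ in each. By Eq. (24) they lie within $o(1)$ of the span of $\psi_0,\psi_1$. Thus $\psi_1$ is odd and, for a suitable choice of signs,

$$\Psi_R=(\psi_0+\psi_1)/\sqrt2+o(1)\tag{26}$$

in the norm of the form $1+G$. Equations (25) and (26) and Lemma 3 give $\langle\psi_0|S_z|\psi_1\rangle\sim M$. Lemma 4 now completes the proof of Theorem 2(a).

**The critical window and the remaining parameters**

To prove Theorem 2(b), we construct $H_2$, $A$, $B$ and $P$ at a reference point with zero bias and $\kappa_1^2=1-\xi^2$. Its couplings are denoted by $\gamma_1$ and $g_1$. At this point

$$\theta=0,\qquad \mu=\xi,\qquad h\asymp1,\qquad \omega_-\sim4u .$$

Let $E_{\rm ref}=-N\Omega/2+e_B$ be its harmonic energy. With $x=(A+A^\dagger)/2$ we have $Y\sim(\nu/\xi)^{1/2}x$ and $4A^\dagger A=-\partial_x^2+4x^2-2$.

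Call a bounded sequence $\psi$ in the range of $P$ *tame* if $\langle\psi|H_2-e_B|\psi\rangle=O(u)$. For such a sequence,

$$\|B\psi\|^2=O(u/\omega_+),\qquad \langle n_\perp\rangle=O(u/\Omega),\qquad \langle A^\dagger A\rangle=O(1).$$

Since $u/\Omega\to0$, a subsequence converges in norm to a function $\psi^\infty(x)$ times the vacuum of the other modes. Facts 1 and 2 show that $\hat a\psi$ and $\hat d\psi$ both equal $Y\psi+o(\Lambda)$.

Let $\Phi$ be soft and put $g=\kappa\sqrt{\omega\Omega}/2$. Equation (22) gives

$$(H-E_{\rm ref})P\Phi=P\Big[\omega_-A^\dagger A-\Big((g-g_1)(a+a^\dagger)+\tfrac{\varepsilon\sqrt N}2\Big)(d+d^\dagger)+\frac1N\Big(g(a+a^\dagger)+\tfrac{\varepsilon\sqrt N}2\Big)d^\dagger dd\Big]\Phi .$$

Take the inner product with a tame $\psi$. Each monomial other than $A^\dagger A$ contains at most one creation operator of each mode. Move that of the mode with the higher bare frequency onto $\psi$, and apply Eq. (21) to the other factors. This replaces every $\hat a$, $\hat d$ and adjoint by $Y$, with a total error $o(u)$.

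The bracket then becomes

$$4uA^\dagger A-2(\kappa-\kappa_1)Y^2-\varepsilon'\sqrt{N\Omega}\,Y+\frac{Y^4}{N\Omega} ,$$

the cubic term being $O(u\xi^2)$. Inserting $N\Omega\xi^3=4\nu$, we find

$$u^{-1}\langle(H-E_{\rm ref})P\Phi|\psi\rangle\to\langle(\mathcal H-2)\Phi|\psi^\infty\rangle .\tag{27}$$

Let $\mathcal E_0<\mathcal E_1<\cdots$ be the eigenvalues of $\mathcal H$, which are simple. Finite combinations of Hermite functions form a core for $\mathcal H$, because they are dense in the Schwartz space and $\mathcal H$ is essentially self-adjoint there [14].

By Lemma 3 at the reference point, the vectors $P\Phi'$ with $\Phi'$ soft are tame and converge to $\Phi'$. Using them as trial states in Eq. (27) gives

$$\limsup\,(E_k-E_{\rm ref})/u\le\mathcal E_k-2,\qquad k=0,1 .$$

For the converse we use that $H$ is affine in $(\gamma,\varepsilon)$:

$$2H(\gamma,\varepsilon)=H(\gamma_1,0)+H(2\gamma-\gamma_1,2\varepsilon).$$

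By Lemma 1 and Eq. (7), the last operator is at least $E_{\rm ref}-O(u)$. Hence the two lowest eigenvectors of $H$ are tame, and their rescaled eigenvalues are bounded. By Eq. (27), their limits along a subsequence are orthonormal eigenvectors of $\mathcal H$. The upper bounds force the eigenvalues to be $\mathcal E_0$ and $\mathcal E_1$. This proves Theorem 2(b).

We can now prove Eq. (11). It suffices to show that every sequence of parameters has a subsequence along which the two sides are comparable. There are four cases.

*Case 1: $h\to0$.* Here $\eta^{1/3}\lesssim\mu$. This is trivial if $\theta\ge\pi/4$, and otherwise $\eta\asymp h\mu^3$. Thus $\omega_*\asymp\omega_-$, and $m\asymp\sin\theta$ for $\kappa>1$. Theorem 2(a) gives Eq. (11).

*Case 2: $h$ is bounded below and $\omega_0/(N\Omega')\to0$.* Then $\mu\to0$. By Eqs. (4) and (5), we have $\mu=O(\xi)$, $1-\kappa^2=O(\xi^2)$ and $\varepsilon'=O(\xi^3)$. Theorem 2(b) applies along a subsequence, with and without the bias. It gives $\Delta\asymp\delta\asymp u\asymp\omega_*$.

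In the last two cases $\omega_0/(N\Omega')$ is bounded below. We may then take $N$ fixed, and $\omega/\Omega'$ is bounded below. Along the subsequence, $m\asymp1$ and $\omega_*\asymp\Omega'$.

*Case 3: $\Omega'/\Omega$ is bounded.* We may assume that $\kappa$ and $\varepsilon'$ converge. If $\omega/\Omega$ has a finite limit, then $\Delta/\Omega$ and $\delta/\Omega$ have positive limits, by continuity and uniqueness of the ground state.

If $\omega/\Omega\to\infty$, displace $a$ by $\gamma S_z/\omega$. The displacement tends to zero, and the photon excitations recede to infinity. The low eigenvalues of $H/\Omega$ therefore tend to those of the matrix $-S_x-\varepsilon'S_z-\kappa^2S_z^2/N$. Its lowest eigenvalue is simple by the Perron–Frobenius theorem. In either event $\Delta\asymp\delta\asymp\omega_*$.

*Case 4: $\Omega'/\Omega\to\infty$.* Now $\varepsilon+\kappa^2\Omega\sim\Omega'$ and $\|\Omega S_x\|=o(\Omega')$. Without the term $\Omega S_x$, the levels above the ground state are

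$$k\omega+\big(\tfrac N2-s\big)\Big[\varepsilon+\frac{\kappa^2\Omega}{N}\big(\tfrac N2+s\big)\Big],$$

where $k\ge0$ is an integer and $s$ is an eigenvalue of $S_z$. The level with $k=0$ and $s=-N/2$ lies at $N\varepsilon$. All other excited levels are $\gtrsim\Omega'$.

If $\varepsilon/\Omega'$ is bounded below, as it is for $\kappa\le1$, then $\Delta\asymp\Omega'$ and Eq. (11) holds. If $\varepsilon/\Omega'\to0$, the two lowest zero-bias eigenvectors approach the even and odd combinations of the two polarized states. Lemma 4 applies with $W=\Omega'$ and $M=N/2$, and gives $\Delta\asymp\delta+N\varepsilon$. This completes the proof of Eq. (11).

**Tunnel splitting and the smallest gap**

We now prove Eq. (12). Let $\varepsilon=0$ and $\kappa>1$, so that $\mu=\sin\theta$. If $h$ is bounded below, the upper bound follows from Eq. (11), and the lower bound from Cases 2 and 3. We may therefore assume that $h$ is small.

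*Upper bound.* We use an Agmon-type iteration [17]. Let $p(y)$ be the probability of $|Q|\le y$ in $\psi_0$. Put $l=C_1h\mu$ with $C_1\ge2$. When $Q$ is discrete, $l$ is at least one step.

For $y+2l\le3\mu/4$, let $F$ decrease linearly from $1$ at $|Q|=y$ to $0$ at $|Q|=y+l$. Lemma 2 and Eqs. (18) and (24) give

$$\frac wh\,p(y)\lesssim\langle F\psi_0|H-E_0|F\psi_0\rangle\le\frac{w}{C_1^2h}\,p(y+2l).$$

For a large universal $C_1$ this means $p(y)\le p(y+2l)/e$. Iteration gives $p(\mu/4)\le e^{-1/(Ch)}$.

Now take $F$ odd, linear for $|Q|\le\mu/8$ and equal to $\pm1$ outside. Then $F\psi_0$ is orthogonal to $\psi_0$, and Eq. (18) gives $\delta\lesssim hw\,p(\mu/4)$.

*Lower bound.* Let $\kappa\le3/2$, so that $\kappa-1\asymp\mu^2$ and $\Omega'\asymp\Omega$. We adapt the logarithmic estimate that underlies Moser's Harnack inequality [18].

Let $\psi_1^+$ be the positive part of the odd eigenfunction $\psi_1$, and set

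$$v=w\,(H-E_0+w)^{-1}\psi_1^+>0 .$$

The off-diagonal elements of $H$ are nonpositive, so $\langle\psi_1^+|H-E_0|\psi_1^+\rangle\le\delta$. The spectral theorem then gives

$$\|v-\psi_1^+\|^2\le\delta/w .\tag{28}$$

We shall show that $v$ cannot be too small on the set where $\psi_1\le0$. To do so, we follow the positive ground states $\Psi$ of the Hamiltonians $\tilde H=H(\tilde\kappa,\tilde\varepsilon)$ along two straight segments:

$$\big(\kappa,\ w/(N\mu)\big)\ \longrightarrow\ (\kappa,\ \Omega\mu^3)\ \longrightarrow\ (2-\kappa,\ 0).$$

This path has three properties.

First, its gap is $\gtrsim w$, by Eq. (11). On the first segment, $\tilde\mu\ge\mu$ and $N\tilde\varepsilon\tilde m\ge w$. On the first three quarters of the second segment, $\tilde\varepsilon\ge\Omega\mu^3/4$. There Eq. (5) gives $\tilde\mu\gtrsim\mu$, and $N\tilde\varepsilon\eta^{1/3}\gtrsim w$. On the last quarter, $\tilde\mu^2\ge1-\tilde\kappa^2\gtrsim\mu^2$ and $\tilde\kappa<1$.

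Second, in the rectangle $|\tilde\kappa-1|\le3(\kappa-1)$, $|\tilde\varepsilon|\le2\Omega\mu^3$, the ground energy is

$$\tilde E_0=-N\Omega/2+e_c+O(w/h).\tag{29}$$

The lower bound comes from Lemma 1 and Eq. (7). For the upper bound, note that $\tilde E_0$ is concave and even in each variable. It is thus at most its value at $\tilde\kappa=\max(4-3\kappa,0)$, $\tilde\varepsilon=0$. At that point Lemma 3 applies, or else the model is decoupled and $\mu\asymp1$. The operator $2\tilde H-H$ also has its parameters in the rectangle, so Eq. (29) implies

$$\langle\Psi|H-E_0|\Psi\rangle\lesssim w/h .\tag{30}$$

Third, the curve traced by $\Psi$ has length $O(h^{-1/2})$. To see this, parametrize a segment by $s\in[0,1]$. Perturbation theory gives $\|\partial_s\Psi\|^2\le-\tilde E_0''(s)/(2\tilde\Delta)$. By concavity and Eq. (29),

$$\tilde E_0'(0)-\tilde E_0'(1)\le\tilde E_0(0)-\tilde E_0(-1)+\tilde E_0(1)-\tilde E_0(2)\lesssim w/h .$$

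The bound on the length follows from the Cauchy–Schwarz inequality.

All the operators $\tilde H$ have the same kinetic part. Let $\mathcal D_\Psi(F)=\langle F\Psi|\tilde H-\tilde E_0|F\Psi\rangle$ be the associated Dirichlet form. Explicitly, with $F'$ the derivative in the field coordinate $a+a^\dagger$,

$$\mathcal D_\Psi(F)=\omega\int\sum_\sigma F'^2\Psi^2+\frac\Omega2\int\sum_{\{\sigma,\sigma'\}}\big(F(\sigma)-F(\sigma')\big)^2\Psi(\sigma)\Psi(\sigma') ,$$

where $\{\sigma,\sigma'\}$ runs over pairs of configurations that differ by one flip.

Test the inequality $(H-E_0+w)v\ge0$ against $\Psi^2/(v+z\Psi)$, which lies in the form domain for $z>0$. For the spin flips use $(y-y')(1/y'-1/y)\ge(\ln y-\ln y')^2$. Letting $z\to0$ and applying Fatou's lemma, we obtain

$$\mathcal D_\Psi\big(\ln(v/\Psi)\big)\le\langle\Psi|H-E_0+w|\Psi\rangle\lesssim w/h .$$

Since $\tilde\Delta\gtrsim w$, the function $\ln(v/\Psi)$ has variance $O(1/h)$ in the measure $\Psi^2$. Call its mean $\mathcal M(\Psi)$.

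Suppose that $\Psi$ and $\Psi'$ lie on the path and $\|\Psi-\Psi'\|\le1/10$. By Chebyshev's inequality there is a set of positive measure on which $|\Psi-\Psi'|\le\Psi/2$ and both logarithms are within $Ch^{-1/2}$ of their means. Hence $|\mathcal M(\Psi)-\mathcal M(\Psi')|\lesssim h^{-1/2}$. The path can be covered by $O(h^{-1/2})$ such steps, so $\mathcal M$ changes by $O(1/h)$ in total.

At the start of the path, Eq. (25) gives $\tilde H\ge E_0-w/2-o(w)$. The state $\Psi_R$ attains this energy up to $o(w)$, and the gap is $\gtrsim w$. Therefore $\Psi=\Psi_R+o(1)$. Equations (26) and (28) then give $\langle\Psi|v\rangle\ge1/\sqrt2-o(1)$. As $\|v\|\le1$, we have $v\ge\Psi/3$ on a set of probability at least $1/9$. Thus $\mathcal M\ge-Ch^{-1/2}$ at the start.

At the end of the path, $\mathcal M\ge-C/h$ and $\Psi$ is even. The set $\psi_1\le0$ therefore has probability at least $1/2$. On at least half of this probability, $v\ge e^{-C/h}\Psi$. Since $\psi_1^+$ vanishes there, Eq. (28) gives $\delta\gtrsim we^{-C/h}$. Theorem 1 is proved.

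*Proof of the Corollary.* For $\varepsilon\ge\Omega$ we have $\mu\asymp m\asymp1$ and $\Omega'\ge\varepsilon$. Equation (11) gives the lower bound, and $\lambda\to0$ attains it.

For $\nu/N\le\varepsilon\le\Omega$, Eq. (5) gives $\omega_*\gtrsim\nu\varepsilon'^{1/3}$. Also $N\varepsilon m\ge N\varepsilon\eta^{1/3}\ge\nu\varepsilon'^{1/3}$. The choice $\kappa=1$, where $\mu\asymp\varepsilon'^{1/3}$, attains this order.

For $\varepsilon\le\nu/N$, write $N\varepsilon=\nu e^{1-\ell}$ with $\ell\ge1$, and let $\Gamma=N\varepsilon\min(1,\eta\ell)^{1/3}$. Then

$$\Gamma\lesssim\nu\eta^{1/3}e^{-\ell/2}\le\omega_* .$$

This settles the lower bound for $\kappa\le1$. For $\kappa\ge3/2$ it follows from $m\asymp1$.

For $1<\kappa\le3/2$, let $s_0\le\sin\theta$ be the zero-bias value of $\sin\theta$. At zero bias, $1/h\asymp s_0^3/\eta$. Fix a large universal $C_2$. If $s_0^3\ge\eta\ell/C_2$, then $N\varepsilon m\gtrsim\Gamma$. Otherwise Eq. (12) gives $\delta\gtrsim\nu\eta^{1/3}e^{-\ell/2}\gtrsim\Gamma$.

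For the upper bound, suppose first that some $\kappa\le3/2$ has $s_0^3=C_2\eta\ell$. At this coupling, Eq. (12) gives $\delta\lesssim\nu s_0e^{-\ell}\lesssim\Gamma$. The mean-field equation gives $\varepsilon'\ge\frac12\sin\theta\,(\sin^2\theta-s_0^2)$, so $m\lesssim s_0$ and $\Delta\lesssim\Gamma$.

If there is no such $\kappa$, then $\Gamma\asymp N\varepsilon$. In that case we let $\lambda\to\infty$, where $\delta\to0$ by Eq. (12). ∎

**The role of the A-square term**

Minimal coupling adds the term $\alpha_0N\lambda^2(a+a^\dagger)^2/\Omega$ to Eq. (1), and the sum rule requires $\alpha_0\ge1$ [19]. A squeezing transformation restores the form (1), with the same $\Omega$ and $\varepsilon$ and with

$$\tilde\omega=\omega\sqrt{1+\alpha_0\kappa^2},\qquad \tilde\kappa^2=\frac{\kappa^2}{1+\alpha_0\kappa^2}.$$

The frequency $\tilde\omega$ is unbounded as the coupling grows, so an estimate confined to the CO limit does not cover all couplings. Theorem 1 has no such restriction.

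For $\alpha_0\ge1$ we have $\tilde\kappa<1$. If also $\varepsilon\le\Omega$, the mean-field equation gives $\sin^3\theta\le2\varepsilon'$. Together with Eq. (5), this yields $\mu\asymp(1-\tilde\kappa^2)^{1/2}+\varepsilon'^{1/3}$. With $\tilde\nu=\min(\tilde\omega,\Omega)$, we obtain for every $N$ and every coupling

$$\Delta\asymp\tilde\nu\Big[\sqrt{1-\tilde\kappa^2}+\Big(\frac\varepsilon\Omega\Big)^{1/3}+\Big(\frac{\tilde\nu}{N\Omega}\Big)^{1/3}\Big].\tag{31}$$

The $\hat A^2$ term, the bias and the finite size thus contribute additively to the order of the gap.

**Conclusion**

We have estimated the gap of the biased Dicke model from both sides for all parameters. Three energies control it: the harmonic frequency, the critical finite-size scale $\nu\eta^{1/3}$, and the splitting between the two wells. The smallest gap over all couplings follows the cube-root law down to $\varepsilon\asymp\min(\omega,\Omega)/N$. Below this bias, the second well determines it, and it is linear in $\varepsilon$ with a logarithmic enhancement.

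We have not computed the universal constants. The zero-bias splitting $\delta$ is determined only up to constants in its exponent, and its lower bound is proved only for $\kappa\le3/2$. Equation (11) holds with the exact $\delta$, and Eqs. (13) and (31) do not involve it.
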